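\documentclass[11pt]{amsart}

\numberwithin{equation}{section}

\begin{document}

\title{A complete Hermitian Hooke's law and its Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoci's Hermitian extension of Hooke's law gathers the motion of charged
elastic matter and Maxwell's equations into one complex equation,
$T^{ik}_{~;k}=0$. The part of the stiffness tensor that must produce the
electric charge was left unknown, and the completeness of the model was
suggested by counting equations. We show by exact solutions that, with the
original elastic term, the Cauchy problem is ill posed at unstrained states
rotated by an arbitrarily small angle. We then give an explicit Hermitian
stiffness tensor, charge term included, built only from the complex
displacement, the density and the metric. The elastic stress is changed only
at second order.\par
For this law the full nonlinear Cauchy problem is proved to be well posed,
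locally in time, for smooth, spatially periodic data with small strain and
small electromagnetic field. The metric can be prescribed at will, or it can
obey Einstein's equations. The proof covers a wide class of relativistic
solids, which may be charged, polarisable, piezoelectric and of finite
conductivity. In unstrained matter at rest, the charge density given by the
new law is proportional to the Laplacian of the displacement in time.
\end{abstract}
\maketitle

\section{Introduction}
Einstein introduced transposition invariance in order to choose among the
many nonsymmetric generalisations of his theory of gravitation
\cite{Einstein45}. In 2000 Antoci \cite{Antoci00} applied the same postulate
to the four-dimensional Hooke's law that he had proposed with Mihich
\cite{AM99}. When the electromagnetic potential is taken as the imaginary part
of the displacement, the stiffness tensor splits into four terms. Three of them
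give the energy tensor of elastic matter, the energy tensor of the
electromagnetic field and the constitutive equation of electromagnetism. The
fourth should give the electric charge and current. Antoci left two problems
open: to build the fourth term from the fields already present, and to decide
whether the resulting equations determine these fields from their initial
values. Since Hadamard \cite{Hadamard23}, a satisfactory answer to the second
question means existence, uniqueness and continuous dependence on the data.

Much has been learned about neighbouring problems. Christodoulou
\cite{Christodoulou00} introduced the notion of regular hyperbolicity for
Lagrangian theories, the electrodynamics of continuous media among them. Beig
and Schmidt \cite{BS03} proved local existence and uniqueness for uncharged
elastic matter, with and without self-gravitation. Andersson, Oliynyk and
Schmidt \cite{AOS16} did so for self-gravitating uncharged bodies with a free
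boundary. Perlick and Carr \cite{PC10} treated charged dust of a single species
in a given spacetime. For electromagnetic solids, Antoci and Mihich
\cite{AM00} derived the electrostrictive forces, and regarded the problem
coupled to Einstein's equations as out of reach. Gay-Balmaz \cite{GB25} has
recently derived general field equations and junction conditions from a
variational principle. Finite conductivity is delicate: the standard forms of
resistive relativistic magnetohydrodynamics were found to be only weakly
hyperbolic \cite{SHB18}.

These results do not settle Antoci's questions. In his scheme the relaxed
state of matter is read off a spacetime vector. It therefore changes along the
world lines, at a rate that contains the curvature, and the equations are not
the Euler-Lagrange equations of a medium with fixed material properties. We
shall find that the law as proposed fails Hadamard's test (Section 3), and
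that it can be completed without new fields so as to pass it (Sections 4 and
6). The proof rests on an existence theorem for self-gravitating
electromagnetic solids with evolving internal variables (Section 5). To our
knowledge this theorem is new also for an ordinary charged elastic conductor.

\section{The Hermitian Hooke's law as starting point}
The metric has signature $(+,+,+,-)$, and $x^4=t$. Small Latin indices run
from 1 to 4; Greek and capital indices run from 1 to 3. Boldface denotes
multiplication by $\sqrt{-g}$. The complex displacement
$\omega_i=\xi_i+i\varphi_i$ of \cite{Antoci00} has the Hermitian deformation
tensor $S_{ik}=\frac12(\omega^*_{i;k}+\omega_{k;i})$, whose parts are
\begin{equation}\label{2.1}
S_{(ik)}=\tfrac12(\xi_{i;k}+\xi_{k;i}),\qquad
S_{[ik]}=\tfrac{i}{2}F_{ik},\qquad
F_{ik}=\varphi_{k,i}-\varphi_{i,k}.
\end{equation}
The unit four-velocity of matter is defined by
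\begin{equation}\label{2.2}
\xi^i_{~;k}u^k=u^i,
\end{equation}
so that $u^lu^mS_{lm}=-1$. We set $\gamma_{ik}=g_{ik}+u_iu_k$. The law and the
field equation are
\begin{equation}\label{2.3}
T^{ik}=C^{iklm}S_{lm},\qquad T^{ik}_{~;k}=0,
\end{equation}
where $T^{ik}$ is Hermitian provided that\footnote{Equation (3.5) of
\cite{Antoci00} asks for Hermitian symmetry in each pair separately. Taken
literally, it would annihilate the two mixed terms of the stiffness tensor.
Condition (\ref{2.4}) is the one that agrees with the use made of the four
terms in that paper.}
\begin{equation}\label{2.4}
C^{*iklm}=C^{kiml}.
\end{equation}
For isotropic matter of rest density $\rho$, the original choice of the
material term is
\begin{gather}
C^{(ik)(lm)}=C^{iklm}_{\rm el}-\rho u^iu^ku^lu^m,\label{2.5}\\
C^{iklm}_{\rm el}=-\lambda\gamma^{ik}\gamma^{lm}
-\mu(\gamma^{il}\gamma^{km}+\gamma^{im}\gamma^{kl}).\nonumber
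\end{gather}
With dielectric constant $\epsilon$ and permeability $\mu'$, the constitutive
equation is Gordon's \cite{Gordon23}:
\begin{equation}\label{2.6}
\mu'H^{ik}=\hat g^{il}\hat g^{km}F_{lm},\qquad
\hat g^{ik}=g^{ik}-(\epsilon\mu'-1)u^iu^k.
\end{equation}
The electromagnetic energy tensor is Abraham's. In terms of $E_i=F_{ik}u^k$ it
reads
\begin{equation}\label{2.7}
T^{ik}_{\rm em}=\frac{1}{\mu'}F^{il}F^k_{~l}
-\Big(\epsilon-\frac1{\mu'}\Big)(E^iE^k-E^lE_lu^iu^k)
-\frac14g^{ik}H^{lm}F_{lm}.
\end{equation}
The unknown fourth term defines $P^{ik}=iC^{[ik](lm)}S_{(lm)}$. Then
$T^{[ik]}=i(H^{ik}-P^{ik})$, and the imaginary part of the field equation is
\begin{equation}\label{2.8}
H^{ik}_{~;k}=j^i,\qquad j^i\equiv P^{ik}_{~;k}.
\end{equation}

\section{A rotation, however small, spoils the Cauchy problem}
Consider uncharged matter obeying (\ref{2.5}), with $\mu>0$, in flat spacetime
and with $F_{ik}=0$. We fix a real number $\theta\neq0$ and look for solutions
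of the form
\begin{equation}\label{3.1}
\begin{gathered}
\xi^1+i\xi^2=i\theta(x^1+ix^2)+(1-i\theta)\,c(t)\,e^{ix^3},\\
\xi^3=s(t),\qquad \xi^4=t,\qquad \rho=\rho(t),
\end{gathered}
\end{equation}
with $c$ complex and $s$ real. For $c=s=0$ and constant $\rho=\rho_0>0$ this is
a static, unstrained solution $\xi_0$, in which the medium is merely rotated
in the sense of linear elasticity. In general, (\ref{2.2}) is solved exactly
by the velocity $v^\alpha=u^\alpha/u^4$ with
\begin{equation}\label{3.2}
v^1+iv^2=(\dot c+ic\dot s)e^{ix^3},\qquad v^3=\dot s.
\end{equation}

The gradient of $\xi^i$ does not depend on $x^1$, $x^2$ or $s$. Moreover the
fields are invariant under a translation along the third axis combined with
the rotation by an equal angle about it. The exact field equation therefore
holds everywhere if, at $x^3=0$,
\begin{equation}\label{3.3}
\frac{d}{dt}(T^{14}+iT^{24})=-i(T^{13}+iT^{23}),\qquad
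\frac{d}{dt}T^{34}=\frac{d}{dt}T^{44}=0.
\end{equation}
These components are smooth functions of $(c,\dot c,\dot s,\rho)$. To first
order about $(0,0,0,\rho_0)$ they are
\begin{equation}\label{3.4}
\begin{gathered}
T^{14}+iT^{24}=\rho_0\dot c,\qquad T^{34}=\rho_0\dot s,\qquad T^{44}=\rho,\\
T^{13}+iT^{23}=-i\mu(1-i\theta)c.
\end{gathered}
\end{equation}
By the first line, (\ref{3.3}) can be solved for $\ddot c$, $\ddot s$ and
$\dot\rho$ near this point. It is thus a smooth autonomous system of ordinary
differential equations, whose linearisation is
\begin{equation}\label{3.5}
\rho_0\ddot c=-\mu(1-i\theta)c,\qquad \ddot s=\dot\rho=0.
\end{equation}
Since $\theta\ne0$, one root of $\rho_0r^2=-\mu(1-i\theta)$ has positive real
part. The unstable manifold of the equilibrium is tangent to the plane
$\dot c=rc$, $\dot s=0$, $\rho=\rho_0$. Hence the exact system has a solution,
defined for $t\le0$, with $c(0)\neq0$, that tends to the equilibrium
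exponentially, with all its derivatives, as $t\to-\infty$. We normalise it by
$s(-\infty)=0$, and write it as $\xi_0+\xi_1(x^3,t)$, $\rho(t)$.

Now $T^{ik}$ depends only on $\xi^i_{~,k}$ and $\rho$, and $\xi_0$ has a
constant gradient. For every positive integer $N$, therefore,
\begin{equation}\label{3.6}
\xi_{(N)}=\xi_0+N^{-1}\xi_1(Nx^3,Nt-\sqrt N),\qquad
\rho_{(N)}=\rho(Nt-\sqrt N)
\end{equation}
is an exact solution for $t\le N^{-1/2}$. At $t=0$ the derivatives of order
$l$ of its deviation from the static solution are $O(N^le^{-a\sqrt N})$, with
some $a>0$. At $t=N^{-1/2}$ one has instead
$|S_{13}+iS_{23}|=\frac12|(1-i\theta)c(0)|$, whatever $N$. We have proved:

\medskip\noindent
(A) {\it For the law (\ref{2.5}) and any $\theta\ne0$ there are exact smooth
solutions, periodic perturbations of the unstrained state $\xi_0$, whose
initial data tend to those of $\xi_0$ uniformly with all derivatives, and whose
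shear deformation reaches a fixed nonzero size at times that tend to zero.
The Cauchy problem is ill posed.}
\medskip

No choice of the fourth term removes the complex wave speeds shown by
(\ref{3.5}). Indeed (\ref{2.7}) is quadratic in $F_{ik}$, so at $F_{ik}=0$ the
linearised real part of (\ref{2.3}) contains neither the electromagnetic field
nor $C^{[ik](lm)}$. The material term itself has to be corrected.

\section{Completion of the Hermitian stiffness tensor}
The temporal displacement is the reading of a clock carried by matter, while
the spatial displacement is small. We therefore assume that $\xi^i$ is timelike
and future pointing, and define
\begin{equation}\label{4.1}
\tau=\sqrt{-\xi^i\xi_i},\qquad n^i=\xi^i/\tau,\qquad
M^i_{~k}=\delta^i_k-\xi^i_{~;k}.
\end{equation}
The parts of $M^i_{~k}$ along $n^i$ and orthogonal to it provide
\begin{equation}\label{4.2}
w_k=n_iM^i_{~k}=n_k+\tau_{,k},\qquad
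h_{ik}=(g_{lm}+n_ln_m)M^l_{~i}M^m_{~k}.
\end{equation}
Both tensors are orthogonal to $u^i$, since (\ref{2.2}) says that
$M^i_{~k}u^k=0$. The first will carry the charge. The second will be the
relaxed metric, and we suppose it positive definite on the rest space of
matter. Then $M^i_{~k}$ has rank three, and $u^i$ is uniquely determined by
$\xi^i$.

Following Carter and Quintana \cite{CQ72}, we measure the finite strain by
comparing the actual metric with the relaxed one:
\begin{equation}\label{4.3}
\Sigma_{ik}=\tfrac12(\gamma_{ik}-h_{ik}).
\end{equation}
We adopt the strain energy and the stress
\begin{equation}\label{4.4}
\begin{gathered}
U=\tfrac12\lambda(\Sigma^l_{~l})^2+\mu\Sigma^{lm}\Sigma_{lm},\\
\Theta^{ik}=-\lambda\Sigma^l_{~l}h^{ik}-2\mu\Sigma^i_{~l}h^{lk}-U\gamma^{ik}.
\end{gathered}
\end{equation}
Indices are always moved with $g_{ik}$. If
$\Xi^i_{~k}=\xi^i_{~;l}\gamma^l_k$ is the spatial gradient of the
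displacement, then $M^i_{~k}=\gamma^i_k-\Xi^i_{~k}$, and
\begin{equation}\label{4.5}
\Sigma_{ik}=\gamma^l_i\gamma^m_kS_{(lm)}
-\tfrac12(\Xi^l_{~i}\Xi_{lk}+w_iw_k),\qquad
w_k=\gamma^i_kn_i-n_i\Xi^i_{~k}.
\end{equation}
Consequently
\begin{equation}\label{4.6}
\Delta^{ik}\equiv\Theta^{ik}-C^{iklm}_{\rm el}S_{(lm)}
\end{equation}
is of second order in $\Xi^i_{~k}$ and $\gamma^i_kn_i$. These are first order
quantities in the slow motion limit of \cite{AM99}, with $\tau$ bounded away
from zero. Classical linear elasticity is therefore retained.

For the charge we choose a real constant $\kappa$ and set
\begin{equation}\label{4.7}
P^{ik}=u^ip^k-u^kp^i,\qquad
p^i=\kappa\sqrt{\det h}\;(h^{-1})^{ik}w_k,
\end{equation}
where the determinant and the inverse are those of $h^i_{~k}$ acting on the
rest space. The completed stiffness tensor is the sum of
\begin{equation}\label{4.8}
\begin{aligned}
C^{(ik)(lm)}&=C^{iklm}_{\rm el}-(\rho u^iu^k+\Delta^{ik})u^lu^m,\\
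C^{[ik](lm)}&=i\,(u^ip^k-u^kp^i)\,u^lu^m,\\
C^{(ik)[lm]}&=-i\,\partial T^{ik}_{\rm em}/\partial F_{lm},\\
C^{[ik][lm]}&=(\hat g^{il}\hat g^{km}-\hat g^{im}\hat g^{kl})/\mu'.
\end{aligned}
\end{equation}
The derivative in the third line is antisymmetric in $l,m$, and its
contraction with $F_{lm}$ is $2T^{ik}_{\rm em}$. The mixed terms are imaginary
and the other two are real, as (\ref{2.4}) requires. Only $\xi_i$,
$\varphi_i$, $\rho$ and $g_{ik}$ occur, as was asked in \cite{Antoci00}.
Contraction with $S_{lm}$ gives
\begin{equation}\label{4.9}
T^{ik}=\rho u^iu^k+\Theta^{ik}+T^{ik}_{\rm em}+i(H^{ik}-P^{ik}).
\end{equation}

\section{The Cauchy problem for a general electromagnetic solid}
We first treat a wider class of media. Spacetime is a slab of
$\mathbb{T}^3\times\mathbb{R}$, the slice $t=0$ is spacelike, and all fields
are smooth. The world lines carry three labels $y^A$, equal to $x^A$ at $t=0$.
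We write $y^A_i=y^A_{~,i}$, so that $y^A_iu^i=0$, and
\begin{equation}\label{5.1}
\nu=\sqrt{\det(g^{ik}y^A_iy^B_k)}.
\end{equation}
Matter is further described by a mass $m$ per unit volume of labels and by
finitely many internal variables $q$, all treated as scalars. We put
$z=(m,q)$. Let
\begin{equation}\label{5.2}
L=-m\nu+\Lambda(g_{ik},y^A_i,F_{ik},q),
\end{equation}
where $\Lambda$ is a smooth scalar function. A symmetric tensor $T^{(ik)}$, an
antisymmetric tensor $G^{ik}$ and three vectors $\pi^i_A$ are defined by
\begin{equation}\label{5.3}
d{\bf L}=\tfrac12{\bf T}^{(ik)}dg_{ik}+\boldsymbol\pi^i_A\,dy^A_i
-\tfrac12{\bf G}^{ik}dF_{ik}+{\bf L}_z\,dz.
\end{equation}
The equations to be solved, with $F=d\varphi$, are
\begin{equation}\label{5.4}
T^{(ik)}_{~~;k}=0,\qquad G^{ik}_{~;k}=0,\qquad u^iq_{,i}=f.
\end{equation}
Here $f$ is any smooth function of $x^i$, $g_{ik}$, $g_{ik,l}$, $y^A_i$,
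$F_{ik}$ and $z$, to which one may add a term linear in the Riemann tensor,
with coefficients of the same kind. The metric is either prescribed, or subject
to Einstein's equations with source $T^{(ik)}$.

The initial data are $u^i$, $z$, $\varphi_\alpha$ and $F_{ik}$, with
$F_{\alpha\beta}=\varphi_{\beta,\alpha}-\varphi_{\alpha,\beta}$. They must obey
Gauss' constraint ${\bf G}^{4\alpha}_{~~,\alpha}=0$. In the self-gravitating
case one adds the two fundamental forms of the slice, subject to Einstein's
constraints.

The hypotheses on the medium concern the quadratic form
\begin{equation}\label{5.5}
Q(\zeta;\eta,\chi)=\frac{d^2}{ds^2}\Big|_{s=0}
L\big(y^A_i+s\eta^A\zeta_i,\;F_{ik}+s(\zeta_i\chi_k-\zeta_k\chi_i)\big),
\end{equation}
calculated at fixed $g_{ik}$ and $z$. At each point of the initial slice, for
$\zeta\ne0$ and $(\eta,\zeta\wedge\chi)\neq0$, we require:
\begin{itemize}
\item[(i)] $Q>0$ when $\zeta=dt$;
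\item[(ii)] $Q<0$ when $\zeta_iu^i=\chi_iu^i=0$;
\item[(iii)] $Q>0$ when $\zeta$ is null.
\end{itemize}
The first two conditions express regular hyperbolicity \cite{Christodoulou00}
at frozen $z$. The third is required only if the metric is dynamical and $f$
contains the curvature.

We shall use the following standard theorem (\cite{Taylor91}, \S5.2;
\cite{Metivier08}). Let
\[
\partial_tW=A^\alpha(t,x,W)\,\partial_\alpha W+b(t,x,W)
\]
have smooth coefficients near the graph of smooth periodic data. Suppose that
there is a positive definite symmetric matrix $\mathcal S(t,x,W,\vec k)$,
smooth for $\vec k\ne0$ and homogeneous of degree zero in $\vec k$, such that
$\mathcal SA^\alpha k_\alpha$ is symmetric. Then a unique smooth solution
exists for a short time. Nearby data have solutions on a common interval,
which depend continuously on the data in the $C^\infty$ topology. Our task is
to reduce (\ref{5.4}) to this form, to find the symmetriser $\mathcal S$, and
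to recover (\ref{5.4}) from the reduced system.

\medskip
{\it The equations of matter.} Since $L$ is invariant under linear changes of
coordinates, (\ref{5.3}) implies
\begin{equation}\label{5.6}
g_{lk}T^{(ik)}=L\delta^i_l-\pi^i_Ay^A_l+G^{ik}F_{lk}.
\end{equation}
We take the divergence and expand $L_{,l}$. The derivatives of $y^A_i$ cancel
because $y^A_{i;l}=y^A_{l;i}$. Those of $F_{ik}$ cancel because $dF=0$ gives
$G^{ik}F_{lk;i}=\frac12G^{ik}F_{ik;l}$. There remains
\begin{equation}\label{5.7}
g_{lk}T^{(ik)}_{~~;i}=-\pi^i_{A;i}\,y^A_l-F_{lk}G^{ki}_{~;i}+L_zz_{,l}.
\end{equation}
Let $G^{ik}_{~;k}=0$. The vectors $u$ and $\partial_\alpha$ form a basis, and by
contracting with them we see that the first of equations (\ref{5.4}) is
equivalent to
\begin{equation}\label{5.8}
\nu u^im_{,i}=\Lambda_qf,\qquad
y^A_\alpha\,\boldsymbol\pi^i_{A,i}={\bf L}_zz_{,\alpha}.
\end{equation}
Thus $m$ obeys a transport equation of the same kind as $q$.

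Put $\mathcal E_\alpha=F_{\alpha4}$,
$\mathcal B=(F_{23},F_{31},F_{12})$ and $\mathcal D^\alpha={\bf G}^{4\alpha}$.
We divide the arguments of ${\bf L}$ into $V=(y^A_4,\mathcal E)$ and
$Y=(y^A_\alpha,\mathcal B)$. Then
${\bf L}_V=(\boldsymbol\pi^4_A,\mathcal D)$, and (i) says that ${\bf L}_{VV}$
is positive definite. Near the graph of the data we can therefore use the
variables and the Legendre transform
\begin{equation}\label{5.9}
X=(y^A_\alpha,\boldsymbol\pi^4_A,\mathcal B,\mathcal D),\qquad
\mathcal H(X,z,g)=V\cdot{\bf L}_V-{\bf L}.
\end{equation}
For variations at fixed $z$ and $g_{ik}$ the mixed derivatives of ${\bf L}$
cancel in the Hessian:
\begin{equation}\label{5.10}
\begin{aligned}
\mathcal H_{XX}(\delta X,\delta X)
&=\delta V\cdot\delta{\bf L}_V-\delta Y\cdot\delta{\bf L}_Y\\
&={\bf L}_{VV}(\delta V,\delta V)-{\bf L}_{YY}(\delta Y,\delta Y).
\end{aligned}
\end{equation}
With $v^\alpha=u^\alpha/u^4$, the evolution equations are
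\begin{equation}\label{5.11}
\begin{gathered}
\partial_ty^A_\alpha=\partial_\alpha
\frac{\partial\mathcal H}{\partial\boldsymbol\pi^4_A},\qquad
\partial_t\boldsymbol\pi^4_A=\partial_\alpha
\frac{\partial\mathcal H}{\partial y^A_\alpha}
+(y^{-1})^\alpha_A{\bf L}_zz_{,\alpha},\\
\partial_t\mathcal B=-\operatorname{curl}\mathcal H_{\mathcal D},\qquad
\partial_t\mathcal D=\operatorname{curl}\mathcal H_{\mathcal B},\\
\partial_tz+v^\alpha z_{,\alpha}=(\Lambda_qf/\nu,\;f)/u^4.
\end{gathered}
\end{equation}
We choose coordinates in which $v^\alpha=0$ at $t=0$. For a prescribed metric
it suffices to replace $x^\alpha$ by $x^\alpha-tv^\alpha(0,x)$. For a dynamical
metric we use the freedom of the initial shift. Nearby data are treated in the
same coordinates, with $v^\alpha$ small.

\medskip
{\it The equations of gravitation.} In harmonic coordinates each component
$\phi=g_{ik}$ obeys an equation $g^{lm}\phi_{,lm}=\mathcal N$, where
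$\mathcal N$ depends on the metric, its first derivatives, $X$ and $z$
\cite{FB52}. The usual reduction to first order introduces modes of zero
speed, which could resonate with $z$ through the curvature in $f$. We use
instead the extended Maxwell system (see, e.g., \cite{PTW26}), all of whose
characteristics are null. To each $\phi$ we attach two one-forms $\Psi$,
$\Psi'$, and impose
\begin{equation}\label{5.12}
\phi_{,4}=\Psi_4,\qquad g^{lm}\Psi_{l,m}=\mathcal N,\qquad
g^{lm}\Psi'_{l,m}=0,\qquad d\Psi=*\,d\Psi',
\end{equation}
with $\Psi=d\phi$ and $\Psi'=0$ at $t=0$. In $\mathcal N$, and in (\ref{5.11})
after expansion by the chain rule, the first derivatives of the metric are
replaced by the $\Psi$'s. The time derivatives of $\Psi$ that occur in the
curvature are eliminated through (\ref{5.12}).

In a suitably oriented orthonormal frame adapted to the slices, the principal
part of the last three equations is
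\begin{equation}\label{5.13}
\begin{aligned}
\partial_4\Psi_4&=\operatorname{div}\vec\Psi,&\qquad
\partial_4\vec\Psi&=\operatorname{grad}\Psi_4+\operatorname{curl}\vec\Psi',\\
\partial_4\Psi'_4&=\operatorname{div}\vec\Psi',&
\partial_4\vec\Psi'&=\operatorname{grad}\Psi'_4-\operatorname{curl}\vec\Psi.
\end{aligned}
\end{equation}
Its symbol is symmetric, and its square is $|\vec k|^2$ times the identity.
Hence the symbol $K_0(\vec k)$ of these equations in the coordinates $x^i$ has
a smooth symmetriser. For each of its eigenvalues $r$ the covector
$(\vec k,r)$ is null.

\medskip
{\it The symmetriser.} Apart from the term in $z_{,\alpha}$ written explicitly,
the first four of equations (\ref{5.11}) have the form
$\partial_tX=J(\partial)\mathcal H_X$, where
\begin{equation}\label{5.14}
J(\vec k)(X_1,X_2,X_3,X_4)
=(k_\alpha X_2,\;k_\alpha X_1^\alpha,\;-\vec k\times X_4,\;\vec k\times X_3).
\end{equation}
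The matrix $J(\vec k)$ is symmetric. For $\vec k\ne0$ its range $\mathcal V$
has the constant dimension ten. It consists of the variations with
\begin{equation}\label{5.15}
\delta y^A_\alpha=\eta^Ak_\alpha,\qquad
\vec k\cdot\delta\mathcal B=\vec k\cdot\delta\mathcal D=0,
\end{equation}
and with $\delta\boldsymbol\pi^4_A$ arbitrary. Such a $\delta\mathcal B$ can be
written as $\vec k\times\vec\chi$. When $v^\alpha=0$, condition (ii) thus gives
${\bf L}_{YY}(\delta Y,\delta Y)<0$ for the nonzero $\delta Y$ allowed by
(\ref{5.15}). By (\ref{5.10}) the compression $\mathcal H'$ of
$\mathcal H_{XX}$ to $\mathcal V$ is positive definite. Convexity restricted
in this way is familiar from Dafermos' theory of involutions
\cite{Dafermos86}. On $\mathcal V$ the operator
\begin{equation}\label{5.16}
K=J\mathcal H'
\end{equation}
is invertible, and $\mathcal H'K$ is symmetric. By compactness of
$\mathbb{T}^3$ and of the sphere $|\vec k|=1$, these properties persist near
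the graph of the data, and there neither $0$ nor $-v^\alpha k_\alpha$ is an
eigenvalue of $K$.

Let $K\delta X=r\delta X$ with $\delta X\ne0$, so that $r$ is real and nonzero.
Written out, this equation reads
\begin{equation}\label{5.17}
\begin{aligned}
r\,\delta y^A_\alpha&=k_\alpha\delta y^A_4,&\qquad
r\,\delta\boldsymbol\pi^4_A&=-k_\alpha\delta\boldsymbol\pi^\alpha_A,\\
r\,\delta\mathcal B&=-\vec k\times\delta\mathcal E,&
r\,\delta\mathcal D&=\vec k\times\delta\mathcal H_{\mathcal B}.
\end{aligned}
\end{equation}
By the left column the variation has the form used in (\ref{5.5}), with
$\zeta=(\vec k,r)$, $\eta^A=\delta y^A_4/r$ and
$\chi=(-\delta\mathcal E/r,0)$. The right column then gives
\begin{equation}\label{5.18}
\sqrt{-g}\,Q=\delta\boldsymbol\pi^i_A\,\delta y^A_i
+\delta\mathcal D\cdot\delta\mathcal E
-\delta\mathcal H_{\mathcal B}\cdot\delta\mathcal B=0.
\end{equation}
Under the open condition (iii), $\zeta$ is not null. Hence $K$ and $K_0$ have
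no common eigenvalue.

We now arrange the unknowns in four groups: the component of $X$ in
$\mathcal V$; its component orthogonal to $\mathcal V$, together with $g_{ik}$;
the variables $z$; and the forms $\Psi$, $\Psi'$. The principal part of the
equation for $X$ takes its values in $\mathcal V$, so the symbol of the whole
system is
\begin{equation}\label{5.19}
A^\alpha k_\alpha=
\begin{pmatrix}
K&*&*&0\\
0&0&0&0\\
0&0&-v^\alpha k_\alpha&\mathcal R\\
0&0&0&K_0
\end{pmatrix}.
\end{equation}
The block $\mathcal R$ comes from the curvature in $f$. For a prescribed
metric the gravitational unknowns are absent.

If two diagonal blocks $K_1$, $K_2$ have disjoint spectra, the equation
$K_1\Phi-\Phi K_2=\mathcal C$ has a unique solution $\Phi$, which depends
smoothly on the entries. The substitution $W_1\mapsto W_1+\Phi W_2$ then
removes a block $\mathcal C$ that couples $W_2$ into the equation for $W_1$. In
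this way we first remove $\mathcal R$. This is possible because
$(\vec k,-v^\alpha k_\alpha)$ annihilates $u^i$, hence is spacelike and not
null. The last three groups are now uncoupled from one another. Next we remove
the off-diagonal blocks of the first row, using the spectral properties of $K$
just proved. The last of these blocks is present only if $\mathcal R\ne0$, and
only then is (iii) needed.

The resulting change of basis is smooth and homogeneous of degree zero in
$\vec k$. The four diagonal blocks are symmetrised by $\mathcal H'$, by two
identity matrices and by the symmetriser of $K_0$. Carrying their direct sum
back to the original basis gives $\mathcal S$. The quoted theorem therefore
applies to (\ref{5.11}), (\ref{5.12}). No assumption has been made on the
multiplicities of the elastic and electromagnetic wave speeds.

\medskip
{\it Return to the original equations.} From (\ref{5.12}) we have
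$d*d\Psi'=0$. Together with $g^{lm}\Psi'_{l,m}=0$, this yields a linear
homogeneous wave system for $\Psi'$. On the initial slice the tangential parts
of $d\Psi'$ and of $*\,d\Psi'=d\Psi$ both vanish, so $d\Psi'=0$ there. As
$\Psi'=0$ on the slice, we get $\Psi'_{\alpha,4}=0$, and then $\Psi'_{4,4}=0$
from the divergence equation. Hence $\Psi'$ vanishes everywhere and $d\Psi=0$.
It follows that $\partial_t(\Psi_\alpha-\phi_{,\alpha})=0$, so $\Psi=d\phi$,
and (\ref{5.11}) holds as written.

We define $y^A=x^A+\int_0^ty^A_4\,dt$, $\varphi_4=0$ and
$\varphi_\alpha=\varphi_\alpha|_{t=0}-\int_0^t\mathcal E_\alpha\,dt$. By
(\ref{5.11}), $y^A_i=y^A_{~,i}$, $F=d\varphi$ and
$\partial_t\operatorname{div}\mathcal D=0$. Gauss' constraint thus propagates,
and $G^{ik}_{~;k}=0$. Equations (\ref{5.7}) and (\ref{5.8}) then give
$T^{(ik)}_{~~;k}=0$. In the self-gravitating case this equation, the Bianchi
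identities and the initial constraints propagate the harmonic condition by the
usual argument \cite{FB52}, and the full Einstein equations hold. Conversely,
every smooth solution of the original equations, written in these coordinates,
solves the reduced system. This proves uniqueness, and we conclude:

\medskip\noindent
(B) {\it Let smooth data on $\mathbb{T}^3$ obey the constraints and conditions
(i), (ii). If the metric is dynamical and $f$ contains the curvature, let them
obey (iii) too. Then equations (\ref{5.4}), in a prescribed metric or coupled
to Einstein's equations, have a smooth solution for a short time. It is unique
up to the gauge of $\varphi_i$ and, for a dynamical metric, the choice of
coordinates. In the gauges used above it depends continuously on the data.}
\medskip

If $f$ is not given in covariant form, the statement for a dynamical metric
refers to the harmonic coordinates.

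\section{The completed law determines the motion}
We show that (\ref{4.9}) belongs to the class just studied. Let $e_A$ be the
vectors orthogonal to $u$ for which $y^A_ie^i_B=\delta^A_B$, and put
\begin{equation}\label{6.1}
Z_A=Me_A=e_A-\nabla_{e_A}\xi.
\end{equation}
The bracket $[u,e_A]$ annihilates the labels, so it is parallel to $u$. By
(\ref{2.2}), $\nabla_{[u,e_A]}\xi=[u,e_A]$. With
$R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$ we have therefore
\[
\nabla_u\nabla_{e_A}\xi=\nabla_{e_A}u+[u,e_A]+R(u,e_A)\xi
=\nabla_ue_A+R(u,e_A)\xi,
\]
and we obtain the transport equations
\begin{equation}\label{6.2}
\nabla_u\xi=u,\qquad \nabla_uZ_A=-R(u,e_A)\xi.
\end{equation}
At $t=0$ one has $Z_A=\partial_A-\nabla_{\partial_A}\xi$, which is known from
the data. Conversely, (\ref{6.2}) with these initial values implies
(\ref{6.1}), since the two sides of (\ref{6.1}) obey the same ordinary
differential equation along each world line.

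We take as $q$ the components of $\xi$ and $Z_A$ in the orthonormal frame
obtained from the coordinate frame by the Gram-Schmidt process. Then
(\ref{6.2}) has the form allowed in (\ref{5.4}). The quantities
\begin{equation}\label{6.3}
\begin{gathered}
w_A=g(n,Z_A),\qquad h_{AB}=g(Z_A,Z_B)+w_Aw_B,\\
b^A=\kappa\sqrt{\det(h_{CD})}\;(h^{-1})^{AB}w_B
\end{gathered}
\end{equation}
are functions of $q$ alone. In terms of them $h_{ik}=h_{AB}y^A_iy^B_k$ and
$p^i=\nu b^Ae^i_A$. Let us choose
\begin{equation}\label{6.4}
\Lambda=-U-\tfrac14H^{ik}F_{ik}+\tfrac12P^{ik}F_{ik}.
\end{equation}
Clearly $G^{ik}=H^{ik}-P^{ik}$. To find $T^{(ik)}$ we vary the metric at fixed
$y^A_i$, $F_{ik}$ and $z$, one term at a time.

Since $\delta\nu=-\frac12\nu\gamma^{ik}\delta g_{ik}$, the term $-m\nu$
contributes $m\nu u^iu^k$. From
\[
\Sigma^l_{~l}=\tfrac12(3-h^l_{~l}),\qquad
\Sigma^{lm}\Sigma_{lm}=\tfrac14(3-2h^l_{~l}+h^{lm}h_{lm})
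\]
one finds that $-U$ contributes $\Theta^{ik}+Uu^iu^k$. Next,
\[
-\tfrac14H^{ik}F_{ik}=-\frac{1}{4\mu'}F^{ik}F_{ik}
+\frac12\Big(\epsilon-\frac1{\mu'}\Big)E^iE_i,\qquad
\delta u^i=\tfrac12u^iu^lu^m\delta g_{lm},
\]
so this term contributes (\ref{2.7}), as Gordon found \cite{Gordon23}.
Finally, in the comoving coordinates $(y^A,t)$ one has
$\sqrt{-g}\,\nu u^i=\delta^i_4$, whence
\begin{equation}\label{6.5}
{\bf P}^{4A}=b^A,\qquad {\bf P}^{AB}=0.
\end{equation}
The last term of (\ref{6.4}), multiplied by the volume form, is thus
\begin{equation}\label{6.6}
\pm\tfrac12\,b^A\varepsilon_{ABC}\,dy^B\wedge dy^C\wedge F.
\end{equation}
It does not contain the metric and contributes nothing to $T^{(ik)}$. With
$\rho=m\nu+U$, the tensor $T^{(ik)}+iG^{ik}$ is exactly (\ref{4.9}). The
Hermitian field equation, together with (\ref{2.2}), is therefore equivalent
to (\ref{5.4}).

It remains to check (i)--(iii). We work at one event, in a local rest frame.
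After a constant linear change of the labels, $y^A_i=\delta^A_i$. Write
$\zeta=(\vec k,\zeta_4)$. We may take $\chi_4=0$: this is assumed in (ii), and
in the other cases it is achieved by adding to $\chi$ a multiple of $\zeta$.

The form (\ref{6.6}) is affine in $s$ along the variations (\ref{5.5}), because
every higher order term contains $\zeta\wedge\zeta$. {\it The charge term does
not enter $Q$ at all.} Along the same variations
\[
\nu^2=(1+s\,\vec\eta\cdot\vec k)^2-s^2\zeta_4^2|\vec\eta|^2,
\]
so $-m\nu$ contributes exactly $(\rho-U)\zeta_4^2|\vec\eta|^2$. The rest of $Q$
depends only on $\Sigma_{ik}$ and $F_{ik}$, and does so continuously. At
$\Sigma_{ik}=F_{ik}=0$ the first variations of the strain, of the electric
field and of the magnetic induction are $-\eta_{(\alpha}k_{\beta)}$,
$-\zeta_4\vec\chi$ and $\vec k\times\vec\chi$. There
\begin{equation}\label{6.7}
\begin{aligned}
Q={}&\zeta_4^2\big(\rho|\vec\eta|^2+\epsilon|\vec\chi|^2\big)
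-\mu|\vec k\times\vec\eta|^2\\
&-(\lambda+2\mu)(\vec k\cdot\vec\eta)^2-|\vec k\times\vec\chi|^2/\mu'.
\end{aligned}
\end{equation}
Suppose that $\rho\ge\rho_*$, where the constants satisfy
\begin{equation}\label{6.8}
0<\mu<\rho_*,\qquad 0<\lambda+2\mu<\rho_*,\qquad
\mu'>0,\qquad \epsilon\mu'>1.
\end{equation}
Normalise $|\vec\eta|^2+|\vec\chi|^2=1$. Then (\ref{6.7}) is positive on the
compact set $\zeta_4=1$, $|\vec k|\le1$, which represents all timelike and null
covectors. It is negative on the compact set $\zeta_4=0$, $|\vec k|=1$,
$\vec k\cdot\vec\chi=0$, which represents (ii). Both inequalities persist for
small $\Sigma_{ik}$ and $F_{ik}$. They do so uniformly for $\rho\ge\rho_*$,
because $Q$ does not decrease with $\rho$ on the first set and does not depend
on $\rho$ on the second. From (B) we obtain the main result:

\medskip\noindent
(C) {\it Let (\ref{6.8}) hold. There is a number $\delta>0$, depending only on
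$\lambda$, $\mu$, $\epsilon$, $\mu'$ and $\rho_*$, with the following
property. Let smooth data $\xi^i$, $u^i$, $\rho$, $\varphi_\alpha$, $F_{ik}$ be
given on a spacelike slice $\mathbb{T}^3$ and obey the constraints. Let
$\xi^i$ be timelike and future pointing, let $\rho\ge\rho_*$, and let
$|\Sigma|+|F|<\delta$ in the rest frame of matter. Then the Hermitian equation
$T^{ik}_{~;k}=0$, with the stiffness tensor (\ref{4.8}) and the four-velocity
(\ref{2.2}), has a smooth solution for a short time. The solution is unique up
to gauge and depends continuously on the data. This holds in any prescribed
metric, and also when the metric obeys Einstein's equations with source
$T^{(ik)}$.}
\medskip

We take $\delta<1/2$, so that $h_{ik}$ is positive definite on the rest space.
No separate bound is imposed on $\kappa$, on $w_i$, on the velocities or on
the curvature. By (\ref{5.18}) the characteristic covectors of the elastic and
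electromagnetic waves are spacelike: these waves are slower than light in
vacuo.

\section{Charge exists where time has elapsed unevenly}
Antoci related the existence of charge to the mere lapse of time. This needs a
qualification. In flat spacetime the state $\xi^i=(0,0,0,t)$, with uniform
$\rho$, is invariant under the rotations about every point. Every
antisymmetric tensor $P^{ik}$ built covariantly from $\xi^i$, $\rho$, $g_{ik}$
and their derivatives vanishes in it. Let the clocks instead disagree:
\begin{equation}\label{7.1}
\xi^i=\big(0,0,0,\;t+\psi(x^\alpha)\big),\qquad t+\psi>0.
\end{equation}
Then $n^i=u^i=\delta^i_4$, $h_{ik}=\gamma_{ik}$ and
$w_\alpha=\psi_{,\alpha}$. Matter is at rest and exactly unstrained, and
(\ref{4.7}) gives
\begin{equation}\label{7.2}
j^4=\kappa\nabla^2\psi,\qquad j^\alpha=0.
\end{equation}
For $\kappa\ne0$, every smooth charge density of compact support, or periodic
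with zero mean, is obtained by solving Poisson's equation. The setting of the
clocks, which (\ref{2.2}) leaves free, is the function that carries the
charge.

These states also show that (C) admits charged data. In flat spacetime Gauss'
constraint is solved by $\epsilon E_\alpha=p_\alpha$ with no magnetic field,
and (C) applies when this electric field is smaller than $\delta$. For
self-gravitating matter take a flat slice expanding at a uniform rate $a$, with
unit normal $u^i$, and $\xi^i=\tau u^i$. Then
$h_{ik}=(1-a\tau)^2\gamma_{ik}$. All the constraints hold, with Newton's
constant equal to one, if the magnetic field vanishes, $\epsilon E_i=p_i$ and
$\rho=3a^2/8\pi-\epsilon E^iE_i/2$. The hypotheses of (C) are met by taking
first $a$ large, and then the positive function $\tau$ small together with its
gradient.

For a general motion let a dot denote the derivative along $u$. By
(\ref{6.5}), in comoving coordinates ${\bf j}^4=b^A_{~,A}$ and
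${\bf j}^A=-b^A_{~,4}$. Hence
\begin{equation}\label{7.3}
j^i=\sigma u^i-\nu\,\dot b^Ae^i_A,\qquad \sigma\equiv-j^iu_i.
\end{equation}
The second term is a conduction current. It is fixed by (\ref{6.3}) and by the
following consequences of (\ref{6.2}):
\begin{equation}\label{7.4}
\begin{gathered}
\dot n=\big(u+g(u,n)\,n\big)/\tau,\qquad \dot w_A=g(\dot n,Z_A),\\
\dot h_{AB}=2\dot w_{(A}w_{B)}-2g\big(Z_{(A},R(u,e_{B)})\xi\big).
\end{gathered}
\end{equation}
In flat spacetime we may add to $\xi^i$ a constant future timelike vector of
length $\tau_0$ without changing $S_{ik}$ or $u^i$. As $\tau_0\to\infty$ in a
fixed direction, the conduction current is $O(1/\tau_0)$ on compact sets,
provided that the limit of $h_{AB}$ is positive definite. In this limit the
charge is simply carried along by matter, as in an insulator.

\section{Perspectives}
Result (B) is not tied to the displacement vector. One can keep (\ref{6.4}) and
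regard $h_{AB}$ and $b^A$ themselves as the internal variables. With $f=0$ one
has the ordinary charged, polarisable elastic solid. With
\begin{equation}\label{8.1}
\dot h_{AB}=0,\qquad \dot b^A=-\varsigma\,y^A_iE^i/\nu,
\end{equation}
equation (\ref{7.3}) becomes Ohm's law $j^i=\sigma u^i+\varsigma E^i$, and
(\ref{5.8}) gives the Joule heat, $\nu\dot m=\varsigma E^iE_i$. Since $f$ does
not enter $Q$, the self-gravitating conductor has a well posed Cauchy problem
under the bounds of (C), for any finite conductivity $\varsigma$. The contrast
with conducting fluids \cite{SHB18} lies in condition (ii): rigidity under
shear keeps every wave speed away from the speed at which the charge is
transported. Electrostrictive and magnetostrictive terms, which are linear in
the strain and quadratic in the field, leave (\ref{6.7}) unchanged. A
piezoelectric term, bilinear in the strain and in the electric field, preserves
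the strict inequalities if its coefficients are small enough. Such media are
covered as well, with a suitable $\delta$.

The theorems are local in time, and they concern matter that fills a periodic
space. A charged body surrounded by vacuum would require a free boundary
analysis like that of \cite{AOS16}. We do not claim that (\ref{4.8}) is the
only well posed completion, nor that it describes a particular substance. Its
predictions depend on the age $\tau$ of the medium. Moreover, by (\ref{7.4}),
the relaxed metric drifts in a curved spacetime at a rate proportional to that
age and to the curvature. This drift comes from the definition (\ref{2.2}) of
the four-velocity, and that definition is the first thing to reconsider if the
model is to describe bodies that remain for a long time in a tidal field.

\end{document}
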